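# A short proof of the Hella comonad theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ó Conghaile and Dawar constructed a comonad $\mathbb H_{n,k}$ whose Kleisli isomorphisms capture Hella's $n$-bijective $k$-pebble game, and hence $k$-variable infinitary logic with all generalised quantifiers of arity at most $n$. We give a short, self-contained proof, for the same comonad and all $1\le n\le k$. The proof also yields their eight-way correspondence between morphisms, games and logics.

## 1. Introduction

Fix $1\le n\le k$ and a finite relational signature $\sigma$ containing a binary symbol $I$. An *$I$-structure* is a $\sigma$-structure in which $I$ is equality. Equality enters our games and formulas through this symbol. We prove the main theorem of [8]; the definitions follow in Sections 2 and 3.

**Theorem 1** (Ó Conghaile and Dawar [8, Theorems 3.13 and 3.18]). *$\mathbb H_{n,k}$ is a comonad on the category of $\sigma$-structures. For finite $I$-structures $A$ and $B$, the following are equivalent.*

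1. *$A$ and $B$ are isomorphic in the Kleisli category of $\mathbb H_{n,k}$.*
2. *Duplicator wins Hella's $n$-bijective $k$-pebble game on $A$ and $B$.*
3. *$A$ and $B$ satisfy the same sentences of $\mathcal L^k_\infty(\mathcal Q_n)$.*

**Previous work.** The equivalence of (2) and (3) is due to Hella [5]. The only earlier proof of the whole theorem that I know is that of [8]; see also the thesis [7]. Later papers such as [2, 6] cite that work.

That proof defines $\mathbb H_{n,k}$ as a quotient of the pebbling comonad $\mathbb P_k$ of Abramsky, Dawar and Wang [1], and pushes the comonad structure through the quotient. It then uses the theorem of [1] on the existential pebble game. It translates "$n$-consistent" strategies for that game into strategies for a game with simultaneous moves, by inserting auxiliary "link" rounds. It treats isomorphisms through finite truncations, and quotes Hella's theorem. The one-sided logics are handled by an inductively defined canonical forth system.

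**What is new.** The contribution is a simpler proof.

- We build the comonad directly on pairs (history, element), so that a map out of it *is* a strategy. The comonad laws and the description of isomorphisms follow from the identities (1) and (2) below. The pebbling comonad appears only when we check that this is the comonad of [8], and only its definition is used.
- The histories used by $\mathbb H_{n,k}$ include all those in which Spoiler always moves exactly $n$ pebbles. A padding argument shows that these already decide the game. This replaces the existential pebble game, $n$-consistency and link rounds.
- Each move of Duplicator is obtained from one application of one quantifier. This needs no forth systems, and it proves Hella's theorem along the way.

The proof also gives (1)⇔(2) for infinite structures, and a comonad whose isomorphisms are literally the winning strategies (Section 7).

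Several ingredients are borrowed. Defining a game comonad by its coextension follows Abramsky and Shah [3]. Pairs (history, element) appear in [8] as names for equivalence classes. The game with exactly $n$ pebbles per move appears, for example, in [4]. Building a quantifier from the given structure is Hella's idea [5], also used in [8]; we combine it with standard characteristic formulas.

We assume only the standard *Kleisli form* of a comonad. It consists of objects $HA$, morphisms $\varepsilon:HA\to A$, and an operation taking $f:HA\to B$ to $f^*:HA\to HB$, such that
$$\varepsilon^*=\mathrm{id},\qquad \varepsilon\circ f^*=f,\qquad (g\circ f^*)^*=g^*\circ f^*.$$
The functor is $Hh=(h\circ\varepsilon)^*$ and the comultiplication is $\delta=\mathrm{id}^*$. Kleisli composition is $g\bullet f=g\circ f^*$, with identities $\varepsilon$.

## 2. Games and logics

**Histories.** A *move* in $A$ is a list $m=((a_1,p_1),\dots,(a_r,p_r))$ with $1\le r\le n$, elements $a_i\in A$, and distinct *pebbles* $p_i\in[k]$. It is *full* if $r=n$. For $h:A\to B$, the move $h(m)$ is obtained by applying $h$ to the elements.

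A *history* is a finite sequence of moves; the empty one is $\langle\rangle$. A history is *full* if all its moves are full. It is *structured* if, whenever a move $m$ is directly followed by $m'$, either $m$ is full or the first pebble of $m'$ occurs in $m$. We let $T(A)$ stand for any one of
$$\{\text{full histories}\}\subseteq\{\text{structured histories}\}\subseteq\{\text{all histories}\}.$$
Each set is closed under prefixes, and membership depends only on the pebbles used, not on the elements.

For a history $t$, the partial map $u_t:[k]\rightharpoonup A$ sends each placed pebble to the element on which it was last put. We write $t\models\varphi(\bar p)$ if the pebbles $\bar p$, not necessarily distinct, are placed and $A\models\varphi(u_t(\bar p))$.

**Games.** Let $\mathcal F$ be the class of all functions, all injections, all surjections or all bijections, and let $N\subseteq\sigma$. A *literal* is an atom, or a negated atom whose symbol lies in $N$.

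In each round of the *$(\mathcal F,N)$-game*, Duplicator chooses $h:A\to B$ in $\mathcal F$. Spoiler then makes a move $m$ in $A$, and $h(m)$ is made in $B$. Duplicator must play forever, keeping every literal true of the pebbles in $A$ true of them in $B$.

Formally, a *strategy on $T$* is a family of *branch maps* $f_t:A\to B$ for $t\in T(A)$. Equivalently, it is a function $f:T(A)\times A\to B$. Playing it gives a map $\hat f:T(A)\to T(B)$:
$$\hat f\langle\rangle=\langle\rangle,\qquad \hat f(t\,m)=\hat f(t)\,f_t(m).$$
The strategy is *winning on $T$* if every $f_t$ lies in $\mathcal F$ and
$$t\models\lambda(\bar p)\ \Longrightarrow\ \hat f t\models\lambda(\bar p)\qquad\text{for all }t\in T(A)\text{, literals }\lambda\text{ and pebbles }\bar p.\tag{W}$$
Duplicator *wins the game* if she has a strategy that is winning on all histories.

The choices $N=\emptyset$ and $N=\sigma$ give the eight games of [8]. *Hella's game* is the case of bijections and $N=\sigma$; on $I$-structures, (W) then says that the pebbles define a partial isomorphism. In [8, Definition 2.1], Duplicator's function must also agree with the current position. Lemma 6 shows that this rule does not change the winner.

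**Logics.** Let $K$ be an isomorphism-closed class of structures over a finite signature $\tau$ with arities at most $n$. Take formulas $\psi_R(x_1,\dots,x_{\mathrm{ar}(R)},\bar z)$ for $R\in\tau$, with $\bar z$ disjoint from $\bar x$. Given values $\bar c$ in $A$ for $\bar z$, they define a $\tau$-structure $A^{\bar c}$ on the universe of $A$. The formula
$$Q_K\bar x.\,(\psi_R)_{R\in\tau}$$
binds $\bar x$, and holds at $\bar c$ if and only if $A^{\bar c}\in K$. The quantifiers $\exists$ and $\forall$ are special cases.

The logic $\mathcal L^k_\infty(\mathcal Q_n)$ is built from atoms by negation, arbitrary conjunctions and disjunctions, and all these quantifiers. As in [8], every subformula must have at most $k$ free variables.

Its fragment $\mathcal L(\mathcal F,N)$ is built from literals by conjunctions, disjunctions, and those $Q_K$ for which $K$ is *$\mathcal F$-closed*: if $C\in K$ and some homomorphism $C\to D$ lies in $\mathcal F$, then $D\in K$. A formula is *finitary* if its conjunctions and disjunctions are finite.

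As we shall see, a function $\mathbb H_{n,k}A\to B$ is a strategy on structured histories. The eight-way correspondence of [8] is then contained in the following statement.

**Theorem 2.** *For finite $I$-structures $A,B$ and any $\mathcal F,N$, the following are equivalent.*

1. *Some homomorphism $\mathbb H_{n,k}A\to B$ has all its branch maps in $\mathcal F$ and satisfies (W) for the negated literals.*
2. *Duplicator wins the $(\mathcal F,N)$-game from $A$ to $B$.*
3. *Every sentence of $\mathcal L(\mathcal F,N)$ true in $A$ is true in $B$.*
4. *Every finitary sentence of $\mathcal L(\mathcal F,N)$ true in $A$ is true in $B$.*

## 3. The comonad

In this section, structures are arbitrary $\sigma$-structures. Fix one of the three choices of $T$. Let $HA$ have universe $T(A)\times A$. For any function $f:HA\to B$, that is, any strategy on $T$, put
$$\varepsilon(t,a)=a,\qquad f^*(t,a)=(\hat f t,\ f_t(a)).$$

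To define the relations, we record when each pebble was placed as well as where. Put $\pi_t(p)=(s,a)$ if the last move of $t$ that uses $p$ puts it on $a$, and $s$ is the part of $t$ before that move. Thus $u_t=\varepsilon\circ\pi_t$. Set
$$R^{HA}=\{\pi_t(\bar p)\ :\ t\in T(A),\ t\models R(\bar p)\}.$$

If $p$ was last put on $a$ after the prefix $s$ of $t$, then in $\hat f t$ it was last put on $f_s(a)$ after the prefix $\hat f s$. Hence
$$f^*\circ\pi_t=\pi_{\hat f t},\qquad\text{and so}\qquad f\circ\pi_t=u_{\hat f t}.\tag{1}$$
For any function $g:HB\to C$ we also have
$$(g\bullet f)_t=g_{\hat f t}\circ f_t,\qquad \widehat{g\bullet f}=\hat g\circ\hat f.\tag{2}$$
The first equation is the definition of $g\circ f^*$. The second follows from it by induction on the history. Finally, $\varepsilon_t=\mathrm{id}$ and $\hat\varepsilon=\mathrm{id}$.

**Lemma 3.** *A function $f:HA\to B$ is a homomorphism if and only if it satisfies (W) for atoms. Moreover, $H$ is a comonad.*

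*Proof.* By (1), $f$ sends $\pi_t(\bar p)$ to $u_{\hat f t}(\bar p)$, which lies in $R^B$ exactly when $\hat f t\models R(\bar p)$. This proves the first claim, and shows that $\varepsilon$ is a homomorphism.

If $f$ is a homomorphism and $t\models R(\bar p)$, then $f^*(\pi_t(\bar p))=\pi_{\hat f t}(\bar p)\in R^{HB}$. So $f^*$ is a homomorphism. The first two comonad laws are immediate, and the third is (2). ∎

**Lemma 4.** *A function $f:HA\to B$ is a Kleisli isomorphism if and only if it is winning on $T$ in Hella's game.*

*Proof.* Suppose $f$ has a Kleisli inverse $g$. By (2),
$$\hat g\circ\hat f=\mathrm{id},\qquad g_{\hat f t}\circ f_t=\mathrm{id},\qquad f_t\circ g_{\hat f t}=(f\bullet g)_{\hat f t}=\mathrm{id}.$$
So each $f_t$ is bijective. By Lemma 3, atoms pass from $t$ to $\hat f t$, and from $\hat f t$ back to $\hat g\hat f t=t$. Hence $f$ is winning.

Conversely, let $f$ be winning. Since each $f_t$ is bijective, a history in $T(B)$ has exactly one preimage under $\hat f$, recovered move by move. Define $g$ by $g_{\hat f t}=f_t^{-1}$. By (2), $g\bullet f=\varepsilon$, so $\hat g=\hat f^{-1}$, and then $f\bullet g=\varepsilon$. As $t$ and $\hat f t$ satisfy the same atoms, $f$ and $g$ are homomorphisms by Lemma 3. ∎

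**The original definition.** We now recall how [8] defines $\mathbb H_{n,k}$. The structure $\mathbb P_kA$ consists of the nonempty lists $w$ over $A\times[k]$. Its counit returns the last element of $A$ in the list. Write $w_p$ for the longest prefix of $w$ whose last pair has pebble $p$. Then $R^{\mathbb P_kA}$ consists of the tuples $(w_{p_1},\dots,w_{p_r})$ whose last elements form a tuple of $R^A$. For $e:\mathbb P_kA\to B$, the coextension $e^\dagger$ replaces the $j$th element of a list by the value of $e$ on the prefix of length $j$, keeping the pebbles.

Cut $w$ greedily from the left into longest possible moves, obtaining a history $S(w)=m_1\cdots m_l$. Put
$$q(w)=(m_1\cdots m_{l-1},\,a),$$
where $a$ is the last element of $w$. The equivalence $\approx_n$ of [8] is the kernel of $q$. The structure $\mathbb H_{n,k}A$ is $\mathbb P_kA/{\approx_n}$, with the images of the relations of $\mathbb P_kA$. Its counit, action on morphisms and comultiplication are those induced from $\mathbb P_k$. That is, $\varepsilon\circ q$ is the counit of $\mathbb P_k$, and
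$$\mathbb H_{n,k}h\circ q=q\circ(h\circ\varepsilon\circ q)^\dagger,\qquad \delta\circ q=q\circ q^\dagger.\tag{3}$$

**Lemma 5.** *If $T$ consists of the structured histories, then $H$ is $\mathbb H_{n,k}$.*

*Proof.* The map $S$ is a bijection from nonempty lists to nonempty structured histories, with concatenation as its inverse. Any structured $t$ stays structured when we append the move $((a,p))$, with $p$ taken from the last move of $t$ (any $p$ if $t$ is empty). So $q$ maps onto $T(A)\times A$, and identifies the two universes and their counits.

Let $S(w)=m_1\cdots m_l$. If a prefix $w'$ of $w$ ends at a pair $(a,p)$ of $m_i$, then greedy cutting gives $q(w')=(m_1\cdots m_{i-1},a)$. This has two consequences.

First, $q(w_p)=\pi_{S(w)}(p)$, so the relations agree.

Second, for any $f:HA\to B$, the list $(f\circ q)^\dagger(w)$ is the concatenation of the structured history $\hat f(S(w))$. Therefore $f^*\circ q=q\circ(f\circ q)^\dagger$. Taking $f=h\circ\varepsilon$ and $f=\mathrm{id}$ gives (3). ∎

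## 4. Full moves suffice

**Lemma 6.** *Let $A,B$ be $I$-structures. If a strategy $f$ is winning on full histories in the $(\mathcal F,N)$-game, then Duplicator wins that game. She can do so with functions that always agree with the current position.*

*Proof.* If $n=k$, she plays $f_{\langle\rangle}$ in every round. Every resulting position is part of one that Spoiler could reach against $f$ with a single full move. So she wins.

Let $n<k$. For a full history $t$ and a placed pebble $p$, we claim that
$$f_t(u_t(p))=u_{\hat f t}(p).\tag{4}$$
Indeed, let $m$ put $n$ pebbles other than $p$ on the element $u_t(p)$, and let $p'$ be one of them. Then $tm\models I(p',p)$. Hence $\hat f(tm)\models I(p',p)$, which is (4).

Duplicator keeps an imaginary full history $t$, initially empty, and always plays $f_t$. When Spoiler makes a move, she pads it with further pebbles to a full move, and appends this to $t$. An added pebble that is already placed in $t$ is put back on the same element of $A$. Any other added pebble is put anywhere.

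By (4), a pebble that is put back in $A$ also stays where it was in $B$. So, by induction, every pebble placed in the real game occupies the same pair of elements as in the imaginary game. Hence literals are preserved. By (4), her functions agree with the real position. ∎

## 5. Games and formulas

**Lemma 7.** *If Duplicator wins the $(\mathcal F,N)$-game, then every sentence of $\mathcal L(\mathcal F,N)$ true in $A$ is true in $B$. If she wins Hella's game, then $A$ and $B$ satisfy the same sentences of $\mathcal L^k_\infty(\mathcal Q_n)$.*

*Proof.* Let $f$ be winning on all histories. We extend (W) from literals to all formulas of $\mathcal L(\mathcal F,N)$ by induction. The first claim is then the case $t=\langle\rangle$.

Conjunctions and disjunctions are immediate. Consider $Q_K\bar x.(\psi_R)_R$, with placed pebbles $\bar p$ assigned to its free variables $\bar z$. Put $\bar c=u_t(\bar p)$ and $\bar d=u_{\hat f t}(\bar p)$, and fix $R$ and $\bar a\in A^{\mathrm{ar}(R)}$.

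Suppose $i$ of the variables $\bar x$ are free in $\psi_R$. Then $i\le n$, and at most $k-i$ of the variables $\bar z$ are free in $\psi_R$. So Spoiler can leave the pebbles assigned to the latter in place, and move $i$ other pebbles onto the relevant entries of $\bar a$. The induction hypothesis at the resulting history (at $t$ itself if $i=0$) gives
$$A\models\psi_R(\bar a,\bar c)\ \Longrightarrow\ B\models\psi_R(f_t(\bar a),\bar d).$$
Thus $f_t\in\mathcal F$ is a homomorphism $A^{\bar c}\to B^{\bar d}$. So $A^{\bar c}\in K$ implies $B^{\bar d}\in K$.

For Hella's game, run the same induction with $\Leftrightarrow$ in place of $\Rightarrow$. Negation is then immediate. The map $f_t$ is now an isomorphism $A^{\bar c}\to B^{\bar d}$, so every $K$ is allowed. ∎

**Lemma 8.** *Let $A,B$ be finite. If every finitary sentence of $\mathcal L(\mathcal F,N)$ true in $A$ is true in $B$, then Duplicator wins the $(\mathcal F,N)$-game.*

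*Proof.* Here "formula" means a finitary formula of $\mathcal L(\mathcal F,N)$. Regard pebble $p$ as a variable $z_p$. A position is then a pair $(u,v)$ of partial assignments in $A$ and $B$ with the same domain. Call it *good* if every formula with free variables in that domain that holds at $u$ also holds at $v$.

The empty position is good, and good positions preserve literals. Write $u[m]$ for $u$ updated by the move $m$. It suffices to find, for each good $(u,v)$, a function $h\in\mathcal F$ such that $(u[m],v[h(m)])$ is good for every move $m$.

For each move $m=((a_1,p_1),\dots,(a_r,p_r))$ in $A$, only finitely many positions $(u[m],v')$ are not good. Choose a formula witnessing each failure, and let $\chi_m$ be their conjunction. Then $\chi_m$ holds at $u[m]$, and it holds at an assignment $v'$ with the same domain only if $(u[m],v')$ is good.

Take fresh variables $x_1,\dots,x_n$. Obtain $\psi_m(x_1,\dots,x_r,\bar z)$ from $\chi_m$ by renaming each free $z_{p_i}$ to $x_i$. It has at most $k$ free variables, and those among $\bar z$ lie in the domain of $u$. The finitely many formulas $\psi_m$ define structures $A^u$ and $B^v$, with one relation $R_m$ for each move $m$. Put
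$$K=\{C:\text{ some homomorphism }A^u\to C\text{ lies in }\mathcal F\}.$$
Since $\mathcal F$ contains the bijections and is closed under composition, $K$ contains $A^u$ and is $\mathcal F$-closed.

The formula $Q_K\bar x.(\psi_m)_m$ therefore holds at $u$, and hence at $v$. This says that some $h\in\mathcal F$ is a homomorphism $A^u\to B^v$. For each $m$, the tuple $(a_1,\dots,a_r)$ lies in $R_m$ in $A^u$, so its image under $h$ lies in $R_m$ in $B^v$. That is, $\chi_m$ holds at $v[h(m)]$, and the new position is good. ∎

## 6. Proofs of the theorems

Let $T$ consist of the structured histories. By Lemmas 3 and 5, $\mathbb H_{n,k}=H$ is a comonad. For $I$-structures, in each game,
$$\text{Duplicator wins}\iff\text{some strategy is winning on }T.\tag{5}$$
From left to right, restrict the strategy. From right to left, apply Lemma 6, since full histories are structured.

*Proof of Theorem 1.* Lemma 4 and equivalence (5) give (1)⇔(2). Lemma 7 gives (2)⇒(3). Lemma 8, for bijections and $N=\sigma$, gives (3)⇒(2). ∎

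The same proof applies to any logic between $\mathcal L(\text{bijections},\sigma)$ and $\mathcal L^k_\infty(\mathcal Q_n)$. This includes the logic $\mathcal L^k(\mathcal Q_n)$ of [8], which has all the quantifiers but negates only atoms.

*Proof of Theorem 2.* Lemma 3 and equivalence (5) give (1)⇔(2). Lemma 7 gives (2)⇒(3), the implication (3)⇒(4) is trivial, and Lemma 8 gives (4)⇒(2). ∎

## 7. Complements

Nothing in this section is needed for Theorems 1 and 2.

**Infinite structures.** Finiteness was used only in Lemma 8. So (1)⇔(2) holds in both theorems for $I$-structures of any size.

**Morphisms in both directions.** We also recover the remaining part of [8, Lemma 3.17]. Suppose $A,B$ are finite, and $f:HA\to B$ and $g:HB\to A$ are homomorphisms whose branch maps are all injective, or all surjective. Then $f$ is a Kleisli isomorphism.

Indeed, $|A|=|B|$, so all the branch maps are bijective. Thus $\hat g\hat f$ permutes the finitely many histories of each length in $T(A)$, and the sequence $t,\hat f t,\hat g\hat f t,\dots$ returns to $t$. The set of true atoms can only grow along this sequence, so it is constant. Now apply Lemma 4.

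**Isomorphisms as strategies.** If $T$ consists of all histories, Lemma 4 gives a comonad whose Kleisli isomorphisms are exactly the winning strategies in Hella's game.

For $\mathbb H_{n,k}$ with $n\ge2$, an isomorphism need not extend to a winning strategy, so some step like Lemma 6 is needed. Let $\sigma=\{I\}$, and let $A=B$ be a two-element $I$-structure. Let $f_t$ be the transposition if $t$ begins with a one-pebble move, and the identity otherwise. In a structured history, that single pebble is lifted in the second move. So every position is part of the identity or of the transposition, and $f$ is a Kleisli isomorphism. In the unrestricted game, Spoiler defeats $f$ by placing two pebbles in turn on the same element.

**Coalgebras.** The paper [8] also has a separate result on coalgebras and extended tree decompositions (its Theorem 4.10), which we do not reprove. As printed, it fails when $\sigma$ has a relation $R$ of arity $k+1$. Let $A=\{a_1,\dots,a_{k+1}\}$, with $(a_1,\dots,a_{k+1})$ as its only $R$-tuple. Take the path whose $i$th node, for $0\le i\le k$, has fixed bag $\{a_1,\dots,a_i\}$ and floating bag $\{a_{i+1}\}$. This is a structured extended tree decomposition of width $k$ and arity $1$. But $R$ is empty in $\mathbb H_{n,k}A$, so there is no homomorphism $A\to\mathbb H_{n,k}A$, and hence no coalgebra.
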